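\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Roots of Charlier polynomials via the difference equation]{Roots of Charlier polynomials with large negative parameter via the difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blaschke and \v{S}tampach found the limiting distribution of roots of Charlier polynomials whose parameter is a negative multiple of the degree. We give a short proof of their theorem that needs neither an integral representation nor the saddle point method. Following the second-order difference equation to the right and to the left of a root gives two expressions for one exponential growth rate, and their equality is the equation of the limiting curve. The argument also shows that there are no outlying roots, and that the parameter need only be asymptotically proportional to the degree.
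\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the roots of the Charlier polynomials when the parameter is negative and proportional to the degree. No positive orthogonality measure is available in this regime, and the roots leave the real line. Their limiting distribution was found by Blaschke and \v{S}tampach~\cite{BS}. Our purpose is to give a simpler proof of that theorem.

In the normalization of~\cite[Sec.~9.14]{KLS}, the Charlier polynomial of degree $n$ with parameter $b\neq0$ is
\[
 C_{n}^{(b)}(t):=\sum_{k=0}^{n}\binom{n}{k}\frac{(-t)_{k}}{b^{k}},
\]
and the sequence treated in~\cite{BS} is
\[
 P_{n}^{\mathrm{C}}(z;a):=C_{n}^{(-an)}(zn-an-1),\qquad n\in\N,\quad a>0.
\]
The proof in~\cite{BS}, which is the only earlier one known to us, applies the saddle point method to a contour integral. Its longest part shows that an admissible contour exists. This takes a classification of the possible configurations of level curves, in one of which the contour has to be split along a branch cut. Further calculations construct the limiting curve and confirm that no mass has been missed. Below, the whole saddle point analysis is replaced by one elementary estimate for the difference equation in the variable $z$. The existence of the curve follows from the same estimate, and the total mass needs no verification.

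Several of our ingredients have a history. We take from~\cite{BS} the idea of localizing the roots by a numerical range, as well as the final computation of the jumps of the Cauchy transform. Both steps are carried out here in full, and no result of~\cite{BS} is assumed. Passing to the limit in a differential equation to get an algebraic equation for the Cauchy transform is a familiar device; see, for instance,~\cite{BR,AB}. Krasovsky~\cite{Kr} used difference equations in the variable to compute densities of real roots, under a smoothness assumption on the density. Difference equation methods were applied to Charlier polynomials with a fixed parameter in~\cite{HLZ}. The fact that the dominant mode of a recurrence keeps its lead once it has gained it goes back to Poincar\'e~\cite{Po} and underlies the discrete WKB method~\cite{CC}. An invariant cone of the same form as ours appears, for a recurrence in the degree, in the work of Giandinoto and Shapiro~\cite[Sec.~2]{GS}. What we add is the observation that a root of $P_{n}^{\mathrm{C}}$ places the solution exactly on the boundary of this cone, which determines its growth in both directions.

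Section~\ref{sec:main} contains the statement of the theorem and an outline of the method. The proof occupies Section~\ref{sec:proof}, with the central estimate placed in the last subsection. In Section~\ref{sec:jacobi}, which is not needed for the main result, we derive two refinements and relate them to complex sampling Jacobi matrices.

\section{The main result and the method}\label{sec:main}

\subsection{The main result}

Fix $a>0$ and write $z=x+\ii y$. As in~\cite{BS}, let
\[
 f(\xi;z):=(a-z)\log(1+\xi)+\log\xi-a\xi .
\]
The condition $\partial_{\xi}f=0$ leads to the quadratic equation
\begin{equation}\label{eq:quad}
 a\xi^{2}+(z-1)\xi-1=0,
\end{equation}
which has the solutions
\[
 \xi_{\pm}(z):=\frac{1-z\pm\sqrt{(1-z)^{2}+4a}}{2a}.
\]
We put
\[
 F_{\pm}(z):=f(\xi_{\pm}(z);z)\quad\text{and}\quad \rho(z):=\frac{F_{+}(z)-F_{-}(z)}{2\pi\ii}.
\]
Logarithms and square roots are principal, except that for real $z$ we understand $F_{\pm}(z)$ as the limits from the upper half-plane.

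We will see in Proposition~\ref{prop:curve} that the solutions of
\begin{equation}\label{eq:curve}
 \Re F_{+}(z)=\Re F_{-}(z),\qquad 0<x<1,\quad 0\leq y<2\sqrt{a},
\end{equation}
together with the point $1+2\ii\sqrt{a}$, form a simple arc that is smooth between its end-points and meets $\R$ only at one of them. Let $\gamma:[0,1]\to\C$ parametrize this arc injectively, with $\gamma(0)=1+2\ii\sqrt{a}$ and $\gamma(1)\in(0,1)$. The root counting measure $\nu_{n}$ assigns mass $1/n$ to each root of $P_{n}^{\mathrm{C}}(\,\cdot\,;a)$, counted with multiplicity.

\begin{thm}[{\cite[Thm.~1]{BS}}]\label{thm:main}
For every $a>0$, the measures $\nu_{n}$ have a weak limit $\mu$. It is a probability measure of the form $\mu=\mu_{1}+\mu_{2}$, where:
\begin{enumerate}[{\upshape i)}]
\item $\mu_{1}$ is invariant under complex conjugation, is carried by the arcs $\gamma$ and $\bar\gamma$, is absolutely continuous with respect to arc length, and satisfies
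\[
 \mu_{1}\bigl(\gamma([\alpha,\beta])\bigr)=\rho(\gamma(\beta))-\rho(\gamma(\alpha)),\qquad 0\leq\alpha<\beta\leq1;
\]
\item $\mu_{2}=0$ if $a\geq\gamma(1)$, and $\mu_{2}$ is the Lebesgue measure on $[a,\gamma(1)]$ if $a<\gamma(1)$.
\end{enumerate}
\end{thm}

\begin{rem}
The convention for real $z$ does not affect~\eqref{eq:curve}. It matters only for $\beta=1$ in claim~(i), where it makes $\rho$ continuous along $\gamma$. Principal logarithms taken at the real point $\gamma(1)$ itself would reverse the sign of $\rho(\gamma(1))$.
\end{rem}

\subsection{The method}

Two classical identities are all that we use about the Charlier polynomials. They are the recurrence and the difference equation~\cite[Eqs.~9.14.3 and~9.14.5]{KLS}:
\begin{align}
 -tC_{k}^{(b)}(t)&=bC_{k+1}^{(b)}(t)-(k+b)C_{k}^{(b)}(t)+kC_{k-1}^{(b)}(t),\label{eq:rec}\\
 -nC_{n}^{(b)}(t)&=bC_{n}^{(b)}(t+1)-(t+b)C_{n}^{(b)}(t)+tC_{n}^{(b)}(t-1).\label{eq:diff0}
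\end{align}

For a compactly supported probability measure $\nu$, denote its logarithmic potential and its Cauchy transform by
\[
 u_{\nu}(z):=\int\log|z-w|\,\dd\nu(w),\qquad C_{\nu}(z):=\int\frac{\dd\nu(w)}{z-w}.
\]
Outside $\supp\nu$, the function $u_{\nu}$ is harmonic and $(\partial_{x}-\ii\partial_{y})u_{\nu}=C_{\nu}$. In the sense of distributions, $\Delta u_{\nu}=2\pi\nu$, that is, $\partial_{\bar z}C_{\nu}=\pi\nu$; see~\cite[Sec.~3.7]{Ra}. Green's theorem turns this into the Plemelj--Sokhotski formula: if $\supp\nu$ is locally contained in a smooth oriented arc, and $C_{\nu}$ has continuous boundary values $C_{\nu}^{\mathrm{l}}$ and $C_{\nu}^{\mathrm{r}}$ from its left-hand and right-hand sides, then on that arc
\begin{equation}\label{eq:jump}
 \dd\nu=\frac{1}{2\pi\ii}\left(C_{\nu}^{\mathrm{r}}-C_{\nu}^{\mathrm{l}}\right)\dd z .
\end{equation}

The proof has four steps.
\begin{enumerate}[1)]
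\item The roots lie in a fixed parabolic segment $K$.
\item Outside $K$, the difference equation turns into~\eqref{eq:quad} in the limit. The growth of the polynomials is therefore given by $F_{-}$ to the left of $K$ and by $F_{+}$ to the right of $K$.
\item Running the difference equation from a root to both sides of $K$ shows that non-real limits of roots satisfy $\Re F_{+}=\Re F_{-}$.
\item Analytic continuation gives the Cauchy transform of any weak limit point of $(\nu_{n})$ up to this curve, and~\eqref{eq:jump} gives the measure.
\end{enumerate}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $h:=1/n$, and $p_{n}:=a^{n}P_{n}^{\mathrm{C}}(\,\cdot\,;a)$ is the monic form of the polynomial.

\subsection{A localization of roots}

\begin{lem}\label{lem:loc}
All roots of $p_{n}$ belong to $K:=\{x+\ii y\mid y^{2}\leq4ax,\ x\leq1\}$.
\end{lem}

\begin{proof}
By~\eqref{eq:rec}, the polynomials $q_{k}:=a^{k}C_{k}^{(-an)}(zn-an-1)$ satisfy
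\[
 q_{k+1}=\bigl(z-(k+1)h\bigr)q_{k}+akh\,q_{k-1},\qquad q_{0}=1,\quad q_{-1}=0.
\]
Hence $p_{n}=q_{n}=\det(z-J_{n}(a))$, where $J_{n}(a)$ is the symmetric tridiagonal matrix with diagonal entries $kh$, $1\leq k\leq n$, and off-diagonal entries $\ii\sqrt{akh}$, $1\leq k<n$. An eigenvalue with a unit eigenvector $v$ equals $x+\ii y=v^{*}J_{n}(a)v$. Thus, by the Cauchy--Schwarz inequality,
\[
 x=\sum_{k=1}^{n}kh|v_{k}|^{2}\leq1,\qquad |y|\leq2\sum_{k=1}^{n-1}\sqrt{akh}\,|v_{k}||v_{k+1}|\leq2\sqrt{ax}.\qedhere
\]
\end{proof}

Every subsequence of $(\nu_{n})$ therefore has a further subsequence converging weakly to a probability measure on $K$. It suffices to show that each such limit point is the measure described in Theorem~\ref{thm:main}.

\subsection{The limiting Cauchy transform}

With $b=-an$ and $t=zn-an$, equation~\eqref{eq:diff0} becomes
\begin{equation}\label{eq:diff}
 a\,p_{n}(z+2h)+(z-2a-1)\,p_{n}(z+h)+(a-z)\,p_{n}(z)=0.
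\end{equation}
The substitution $\lambda=1+\xi$ transforms its characteristic equation $a\lambda^{2}+(z-2a-1)\lambda+a-z=0$ into~\eqref{eq:quad}. So the characteristic roots are $\lambda_{\pm}:=1+\xi_{\pm}$, and
\begin{equation}\label{eq:vieta}
 a(\lambda_{+}+\lambda_{-})=2a+1-z,\qquad a\lambda_{+}\lambda_{-}=a-z .
\end{equation}

\begin{lem}\label{lem:roots}
\leavevmode
\begin{enumerate}[{\upshape i)}]
\item If $y>0$, both solutions of~\eqref{eq:quad} have negative imaginary parts.
\item The functions $\xi_{\pm}$ are continuous for $|y|\leq2\sqrt{a}$, and they are analytic and distinct for $|y|<2\sqrt{a}$.
\item If $|y|<2\sqrt{a}$ and $x\leq1$, then $|\lambda_{+}|>|\lambda_{-}|$.
\end{enumerate}
\end{lem}

\begin{proof}
Equation~\eqref{eq:quad} reads $1-z=a\xi-1/\xi$, so $-y=(a+|\xi|^{-2})\Im\xi$. This gives~(i). Put $w:=1-z$ and $s:=\sqrt{w^{2}+4a}$. Since $\Re(w^{2}+4a)\geq4a-y^{2}$, we get~(ii), and also $\Re s>0$ for $|y|<2\sqrt{a}$. Finally, $2a\lambda_{\pm}=2a+w\pm s$ and $\Re s\,\Im s=\Re w\,\Im w$. For $\Re w\geq0$ it follows that
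\[
 a^{2}\left(|\lambda_{+}|^{2}-|\lambda_{-}|^{2}\right)=\Re\bigl((2a+w)\bar s\bigr)=(2a+\Re w)\Re s+\frac{\Re w\,(\Im w)^{2}}{\Re s}>0.\qedhere
\]
\end{proof}

Let $\xi(z)$ be an analytic solution of~\eqref{eq:quad} in an open subset of the upper half-plane. By claim~(i), it avoids the cuts of the logarithms in $f$. As $\partial_{\xi}f$ vanishes at $\xi(z)$, we have
\begin{equation}\label{eq:der}
 \frac{\dd}{\dd z}f(\xi(z);z)=-\log(1+\xi(z)).
\end{equation}
In particular, the functions $U_{\pm}:=-1-\Re F_{\pm}$ are harmonic in the strip $S:=\{0<y<2\sqrt{a}\}$, with
\begin{equation}\label{eq:grad}
 \partial_{x}U_{\pm}=\log|\lambda_{\pm}|,\qquad \partial_{y}U_{\pm}=-\arg\lambda_{\pm}.
\end{equation}
Note that $\xi_{\pm}\neq0$, and that $\lambda_{\pm}\neq0$ for $z\neq a$. Hence $F_{\pm}$ extend analytically across $\R\setminus\{a\}$ and continuously to the closure of $S$. The point $z=a$ is no exception to the continuity, because $(a-z)\log\lambda_{\pm}=a\lambda_{\mp}\lambda_{\pm}\log\lambda_{\pm}$.

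The set $S\setminus K$ has a left component $S_{-}$, where $4ax<y^{2}$, and a right component $S_{+}$, where $x>1$.

\begin{lem}\label{lem:ext}
As $n\to\infty$, we have $h\log|p_{n}|\to U_{\pm}$ locally uniformly in $S_{\pm}$. Every weak limit point $\nu$ of $(\nu_{n})$ satisfies $u_{\nu}=U_{\pm}$ in $S_{\pm}$.
\end{lem}

\begin{proof}
Let $\nu_{n}\to\nu$ along a subsequence. Then $h\log|p_{n}|=u_{\nu_{n}}\to u_{\nu}$ and $hp_{n}'/p_{n}=C_{\nu_{n}}\to C_{\nu}$ locally uniformly outside $K$. So it is enough to prove the second assertion. For $z\notin K$ and $k=1,2$,
\[
 \frac{p_{n}(z+kh)}{p_{n}(z)}=\exp\int_{0}^{k}C_{\nu_{n}}(z+th)\,\dd t\longrightarrow e^{kC_{\nu}(z)}.
\]
By~\eqref{eq:diff}, the analytic function $\xi:=e^{C_{\nu}}-1$ solves~\eqref{eq:quad} outside $K$. Moreover, $z\xi(z)\to1$ as $z\to\infty$.

On the connected set $\{y>0\}\setminus K$, the continuous function $C_{\nu}-\log(1+\xi)$ takes values in $2\pi\ii\Z$ and tends to $0$ at infinity, so it vanishes. By~\eqref{eq:der}, the sum $u_{\nu}(z)+\Re f(\xi(z);z)$ is then constant on this set. The constant is $-1$, since the two terms are $\log|z|+o(1)$ and $-1-\log|z|+o(1)$ at infinity. Lastly, $\xi$ coincides with one of $\xi_{+},\xi_{-}$ on each component of $S\setminus K$. As $\xi_{\mp}\to\infty$ for $x\to\pm\infty$, we must have $\xi=\xi_{\pm}$ in $S_{\pm}$.
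\end{proof}

The next statement takes the place of the saddle point method. It is proved in Section~\ref{subsec:key} from the three lemmas above.

\begin{prop}\label{prop:key}
If $p_{n}(z_{n})=0$ and $z_{n}\to z_{0}\in S$ along a subsequence, then $U_{+}(z_{0})=U_{-}(z_{0})$.
\end{prop}

It yields the curve and the Cauchy transform together.

\begin{prop}\label{prop:curve}
For each $y\in[0,2\sqrt{a})$, equation~\eqref{eq:curve} has exactly one solution $x=\chi(y)\in(0,1)$. The function $\chi$ is continuous, is real-analytic for $y>0$, and tends to $1$ as $y\to2\sqrt{a}$. If $\nu$ is a weak limit point of $(\nu_{n})$, then $S\cap\supp\nu=\{z\in S\mid x=\chi(y)\}$, and for $z\in S$,
\begin{equation}\label{eq:cauchy}
 u_{\nu}(z)=U_{\pm}(z)\quad\text{and}\quad C_{\nu}(z)=\log\lambda_{\pm}(z)\qquad\text{if } x\gtrless\chi(y).
\end{equation}
\end{prop}

\begin{proof}
Let $g:=U_{+}-U_{-}$. By~\eqref{eq:grad} and Lemma~\ref{lem:roots}(iii), $\partial_{x}g>0$ for $x\leq1$, $0\leq y<2\sqrt{a}$, $z\neq a$. Thus $g$ is strictly increasing on each of these horizontal half-lines.

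Fix a limit point $\nu$ and $y\in(0,2\sqrt{a})$. The line $\R+\ii y$ must meet $\supp\nu$. Otherwise $u_{\nu}$ would be real-analytic along the line, and by Lemma~\ref{lem:ext} it would agree on the whole line with both $U_{+}$ and $U_{-}$, although $g$ is not constant there. On the other hand, every point of $\supp\nu$ lies in $K$ and is a limit of roots. By Proposition~\ref{prop:key}, the line therefore meets $\supp\nu$ in a single point $\chi(y)+\ii y$, namely the unique zero of $g$ with $x\leq1$, and
\begin{equation}\label{eq:chi}
 0<\frac{y^{2}}{4a}\leq\chi(y)\leq1 .
\end{equation}
The identities $u_{\nu}=U_{\pm}$ continue analytically along the line from $S_{\pm}$ up to this point. In view of~\eqref{eq:grad}, this proves~\eqref{eq:cauchy}. Also, \eqref{eq:chi} shows that $\chi(y)\to1$ as $y\to2\sqrt{a}$.

It remains to keep the curve away from the side $x=1$ and from the origin. For $x=1$ and $0<y<2\sqrt{a}$, the numbers $\lambda_{\pm}$ lie in the lower half-plane and $\lambda_{+}-\lambda_{-}=\sqrt{4a-y^{2}}/a>0$. Hence $\partial_{y}g=\arg\lambda_{-}-\arg\lambda_{+}<0$. Since $g(1+2\ii\sqrt{a})=0$, we get $g(1+\ii y)>0$ for $0\leq y<2\sqrt{a}$. At $z=0$ we have $\lambda_{\pm}=a\xi_{\pm}^{2}$ by~\eqref{eq:quad}. With $s=\sqrt{1+4a}$, this gives
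\[
 g(0)=s-\frac{s^{2}+1}{2}\log\frac{s+1}{s-1}<s-\frac{s^{2}+1}{2}\cdot\frac{2}{s}<0 .
\]
Consequently, $\chi(y)<1$, and $g$ has exactly one zero $\chi(0)$ in $[0,1]$, which lies in $(0,1)$. Every limit point of $\chi(y)$ as $y\to0+$ is such a zero, so $\chi$ is continuous at $0$. For $y>0$, the implicit function theorem shows that $\chi$ is real-analytic.
\end{proof}

\subsection{The limiting measure}

Let $\nu$ be a weak limit point of $(\nu_{n})$. It is a probability measure, and it is invariant under conjugation because $p_{n}$ has real coefficients. The only points of $K$ with $|y|=2\sqrt{a}$ are $1\pm2\ii\sqrt{a}$. So, by Proposition~\ref{prop:curve}, $\nu$ is carried by $\gamma$, $\bar\gamma$ and $[0,1]$. It has no atoms: at an atom $u_{\nu}$ would tend to $-\infty$, which is excluded by~\eqref{eq:cauchy} and the continuity of $U_{\pm}$ on the closure of $S$.

The arc $\gamma$ runs downwards, so the region $x>\chi(y)$ is on its left-hand side. Between the end-points of $\gamma$, formulas~\eqref{eq:jump}, \eqref{eq:cauchy} and~\eqref{eq:der} give
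\[
 \dd\nu=\frac{\log\lambda_{-}-\log\lambda_{+}}{2\pi\ii}\,\dd z=\rho'(z)\,\dd z .
\]
This proves claim~(i) for the restriction of $\nu$ to $\gamma$ and $\bar\gamma$. The cases $\alpha=0$ and $\beta=1$ are included, because $\rho\circ\gamma$ is continuous and $\nu$ has no atoms.

On $\R\setminus\{a,\gamma(1)\}$, formula~\eqref{eq:jump} and the symmetry $C_{\nu}(\bar z)=\overline{C_{\nu}(z)}$ show that $\nu$ has the density
\[
 -\frac{1}{\pi}\Im C_{\nu}(x+\ii0)=-\frac{1}{\pi}\arg\lambda_{\pm}(x+\ii0),\qquad x\gtrless\gamma(1).
\]
For real $x$, we have $\lambda_{+}>0$, while $\lambda_{-}$ has the sign of $a-x$ by~\eqref{eq:vieta}. By Lemma~\ref{lem:roots}(i), a negative value of $\lambda_{-}$ is reached with argument $-\pi$. Thus the density is $1$ if $a<x<\gamma(1)$, and $0$ otherwise. This is claim~(ii).

All weak limit points of $(\nu_{n})$ are therefore equal to $\mu_{1}+\mu_{2}$, and Theorem~\ref{thm:main} follows once Proposition~\ref{prop:key} is established.

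\subsection{A proof of Proposition~\ref{prop:key}}\label{subsec:key}

By Lemma~\ref{lem:loc}, $z_{0}=x_{0}+\ii y_{0}$ has $0\leq x_{0}\leq1$. Using Lemma~\ref{lem:roots}, choose $\delta>0$ so small that the rectangle
\[
 R:=[-2\delta,1+2\delta]+\ii[y_{0}-\delta,y_{0}+\delta]
\]
lies in $S$ and $|\lambda_{+}|>|\lambda_{-}|>0$ on $R$. All estimates below are uniform for $z\in R$ as $n\to\infty$. Define
\[
 A_{\pm}(z):=p_{n}(z+h)-\lambda_{\mp}(z)\,p_{n}(z),\qquad M(z):=\max\{|A_{+}(z)|,|A_{-}(z)|\}.
\]
Since $\lambda_{+}\neq\lambda_{-}$ on the compact set $R$, there is $c>1$, independent of $n$ and $z$, such that
\begin{equation}\label{eq:norm}
 c^{-1}M(z)\leq|p_{n}(z)|+|p_{n}(z+h)|\leq cM(z).
\end{equation}
In particular $M(z)>0$, for otherwise~\eqref{eq:diff} would make $p_{n}$ vanish at $z+kh$ for all $k\geq0$.

By~\eqref{eq:vieta}, equation~\eqref{eq:diff} can be written as $p_{n}(z+2h)-\lambda_{\mp}(z)p_{n}(z+h)=\lambda_{\pm}(z)A_{\pm}(z)$. Since $\lambda_{\mp}(z+h)=\lambda_{\mp}(z)+o(1)$, we obtain from~\eqref{eq:norm} that
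\begin{equation}\label{eq:step}
 A_{\pm}(z+h)=\lambda_{\pm}(z)A_{\pm}(z)+o(1)\,M(z).
\end{equation}
As $|\lambda_{+}|-|\lambda_{-}|$ has a positive minimum on $R$, it follows for all large $n$ that
\begin{equation}\label{eq:cone}
 |A_{+}(z)|\geq|A_{-}(z)|\quad\Longrightarrow\quad|A_{+}(z+h)|>|A_{-}(z+h)|.
\end{equation}

Now consider the points $z=z_{n}+kh\in R$ with $k\in\Z$. Because $p_{n}(z_{n})=0$, we have
\[
 A_{+}(z_{n})=A_{-}(z_{n}).
\]
By~\eqref{eq:cone}, $M=|A_{+}|$ for all $k\geq0$. Also $M=|A_{-}|$ for all $k\leq0$, since the inequality $|A_{+}|\geq|A_{-}|$ at some $k<0$ would propagate to a strict inequality at $k=0$. Hence~\eqref{eq:step} gives
\begin{equation}\label{eq:ratio}
 \frac{M(z+h)}{M(z)}=
 \begin{cases}
 |\lambda_{+}(z)|+o(1), & k\geq0,\\
 |\lambda_{-}(z)|+o(1), & k<0.
 \end{cases}
\end{equation}

Choose points $w_{n}^{\pm}\in z_{n}+h\Z$ converging to $w^{+}:=1+\delta+\ii y_{0}\in S_{+}$ and $w^{-}:=-\delta+\ii y_{0}\in S_{-}$, respectively. Take logarithms in~\eqref{eq:ratio}, multiply by $h$, and sum over the $O(n)$ steps between $z_{n}$ and $w_{n}^{\pm}$. The result is a Riemann sum up to an error $o(1)$, so by~\eqref{eq:grad},
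\[
 h\log M(w_{n}^{\pm})-h\log M(z_{n})\longrightarrow\int_{x_{0}}^{\Re w^{\pm}}\log|\lambda_{\pm}(x+\ii y_{0})|\,\dd x=U_{\pm}(w^{\pm})-U_{\pm}(z_{0}).
\]
By Lemma~\ref{lem:ext} and~\eqref{eq:norm}, $h\log M(w_{n}^{\pm})\to U_{\pm}(w^{\pm})$. Thus the sequence $h\log M(z_{n})$ converges both to $U_{+}(z_{0})$ and to $U_{-}(z_{0})$, and the two numbers are equal. This proves Proposition~\ref{prop:key} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Consequences for complex sampling Jacobi matrices}\label{sec:jacobi}

\subsection{Convergence of the spectra}

The entries of the matrix $J_{n}(a)$ from Lemma~\ref{lem:loc} are the values of the functions $t$ and $\ii\sqrt{at}$ at $t=k/n$. For Jacobi matrices that sample real functions in this way, the limiting eigenvalue distribution is known in general~\cite{KMS,KVA}. For complex functions, the eigenvalues are conjectured to gather on finitely many arcs~\cite{BLM}. Shapiro~\cite{Sh} has recently proved a result of this kind by the complex WKB method, for a class of matrices with constant off-diagonal entries. That class does not contain $J_{n}(a)$.

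Our argument gives two refinements of Theorem~\ref{thm:main}. The first one determines the limiting distribution in the more general setting proposed in the last concluding remark of~\cite{BS}.

\begin{prop}\label{prop:more}
Let $a_{n}>0$ and $a_{n}\to a>0$, and let $\mu$ be the measure from Theorem~\ref{thm:main}.
\begin{enumerate}[{\upshape i)}]
\item The eigenvalue counting measures of $J_{n}(a_{n})$, that is, the root counting measures of $P_{n}^{\mathrm{C}}(\,\cdot\,;a_{n})$, converge weakly to $\mu$.
\item The spectra of $J_{n}(a_{n})$ converge to $\supp\mu$ in the Hausdorff metric.
\end{enumerate}
\end{prop}

\begin{proof}
i) Put $p_{n}:=a_{n}^{n}P_{n}^{\mathrm{C}}(\,\cdot\,;a_{n})$, and keep $K$, $\lambda_{\pm}$ and $U_{\pm}$ as defined for $a$. By Lemma~\ref{lem:loc}, any neighborhood of $K$ contains all roots of $p_{n}$ for large $n$. Equation~\eqref{eq:diff} holds with $a_{n}$ in place of $a$, which changes its coefficients by $o(1)$. This alters neither the limit taken in Lemma~\ref{lem:ext} nor the estimate~\eqref{eq:step}, and the rest of Section~\ref{sec:proof} applies as written.

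ii) By~(i), each point of $\supp\mu$ is a limit of roots. Conversely, let roots $z_{n}$ converge to $z_{0}\in K$ along a subsequence. If $z_{0}\notin\R$, then $z_{0}\in\supp\mu$ by Propositions~\ref{prop:key} and~\ref{prop:curve} and the symmetry. If $z_{0}\in[0,1]$, we repeat Section~\ref{subsec:key} with $y_{0}=0$. We still have $|\lambda_{+}|>|\lambda_{-}|$ on $R$ for small $\delta$, so~\eqref{eq:ratio} holds. Also, $h\log M(w_{n}^{\pm})\to u_{\mu}(w^{\pm})=U_{\pm}(w^{\pm})$, by continuity. As before, $h\log M(z_{n})\to U_{+}(z_{0})$.

The only new feature is the zero of $\lambda_{-}$ at $a$. If $z_{0}<a$, this zero is not met between $w^{-}$ and $z_{0}$, so $U_{+}(z_{0})=U_{-}(z_{0})$ and $z_{0}=\gamma(1)$. If $z_{0}\geq a$, then~\eqref{eq:ratio} still gives, for each $\varepsilon>0$,
\[
 U_{+}(z_{0})\leq U_{-}(-\delta)+\int_{-\delta}^{z_{0}}\log\bigl(|\lambda_{-}(x)|+\varepsilon\bigr)\,\dd x .
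\]
Letting $\varepsilon\to0$, we find $U_{+}(z_{0})\leq U_{-}(z_{0})$, and so $a\leq z_{0}\leq\gamma(1)$. In both cases, $z_{0}\in\supp\mu$.
\end{proof}

\subsection{Concluding remarks}

\begin{enumerate}[1.]
\item Let $b_{n}$ be real with $b_{n}/n\to-a<0$, and put $a_{n}:=-b_{n}/n$. Then $C_{n}^{(b_{n})}(nz)=P_{n}^{\mathrm{C}}(z+a_{n}+1/n;a_{n})$. By Proposition~\ref{prop:more}, the limiting root distribution of $C_{n}^{(b_{n})}(nz)$ is the translate of $\mu$ by $-a$, however $b_{n}/n$ approaches its limit. For Laguerre polynomials with a negative parameter, by contrast, the limit can depend on how close the parameter is to the integers~\cite{KM}.

\item The proof works only with exponential growth rates, which is all that the root distribution requires. It does not supply the prefactors in the asymptotics of $P_{n}^{\mathrm{C}}$ that the saddle point method provides.

\item The argument rests on a difference equation in the spectral variable. A general sampling Jacobi matrix comes with no such equation, so we make no claim about the general conjecture.
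\end{enumerate}

\end{document}
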